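\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{definition}{Definition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\disc}{\operatorname{disc}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Long intervals with few primes in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q$ be a power of $2$. For primes of degree $n$ in $\F_q[t]$, the analogue of Cram\'er's conjecture bounds the largest gap by $O(n^2)$. We show that for $8\mid n$ and $2\le T\le n^{1/2}$ there are exponentially many intervals of size about $Tn^2$ containing only $O(\log T/\log n)$ times the expected number of primes. Consequently Cram\'er's bound almost surely fails once a random proportion $n^{-o(1)}$ of the primes is deleted. We also obtain gaps between twin primes that exceed the predicted mean gap by a factor $\gg\log n/\log\log n$. The proof combines Maier's matrix method with an identity for the M\"obius function that follows from Swan's theorem.
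\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $G(X)$ be the largest difference of consecutive primes up to $X$, and let $\log_j$ be the $j$-fold logarithm. Rankin \cite{R} proved in 1938 that
\[ G(X)\gg \frac{\log X\log_2X\log_4X}{(\log_3X)^2}. \]
Ford, Green, Konyagin and Tao \cite{FGKT}, and independently Maynard \cite{May}, showed that the constant may be taken as large as one likes, and the five authors then gained a factor $\log_3X$ in \cite{FGKMT}. Further progress came from the tilted sieve (see \cite{Fr}), and the present record is
\[ G(X)\gg \frac{\log X(\log_2X)^2\log_4X}{(\log_3X)^2}, \]
due to OpenAI \cite{OAI}.

The true order is usually believed to be $\log^2X$, as Cram\'er's model \cite{Cra} suggests. The model has a known defect. Maier \cite{Mai} found intervals of length $(\log X)^A$ in which the density of primes is smaller than predicted by a constant factor. Granville \cite{Gra} observed that this factor is $e^\gamma/2$ at $A=2$, and that Cram\'er's constant should therefore be multiplied by at least $2e^{-\gamma}$.

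The belief in the order $\log^2X$ thus rests on the expectation that, just beyond the scale $\log^2X$, the density of primes cannot drop by more than a bounded factor. The parity problem prevents sieve methods from justifying this even for almost primes. In fact Siegel zeros would make the predicted constant infinite \cite{BFT,Gra2}, although a recent preprint \cite{OAI2} rules such zeros out.

We show that this expectation is false for polynomials over a finite field of characteristic two, even though the Riemann Hypothesis holds there. Throughout, $q$ is a fixed power of $2$, and $\M_n$ is the set of monic polynomials of degree $n$ in $\F_q[t]$. A \emph{prime} is a monic irreducible polynomial.

\begin{definition}
An \emph{interval} of size $H=q^h$ is a set of the form $\{F\in\F_q[t]:\deg(F-f)<h\}$.
\end{definition}

An interval of size $H$ in $\M_n$ contains $(1+o(1))H/n$ primes on average. The degree $n$ plays the part of $\log X$, and Cram\'er's scale is $H=n^2$.

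\begin{thm}\label{main}
Let $n$ be a sufficiently large multiple of $8$, and let $2\le T\le n^{1/2}$. Then for some $H$ with $Tn^2\le H<q^8Tn^2$ there are at least $\frac12q^{n/16}$ disjoint intervals of size $H$ in $\M_n$, each containing
\[ \ll \frac{\log T}{\log n}\cdot\frac Hn \]
primes.
\end{thm}

Thus the relative density of primes can be $O(\varepsilon)$ in intervals of size $n^{2+\varepsilon}$, and $o(1)$ in intervals of size $n^{2+o(1)}$. The closest earlier result is Thorne's function field version of Maier's theorem \cite{Th}, which gives a deviation from the mean by a constant factor, as in the integers.

Theorem \ref{main} implies that Cram\'er's bound cannot survive even a very slight random perturbation of the primes.

\begin{thm}\label{random}
Let $0<\delta_n\le\frac12$, and suppose that $U_n:=\log n/\log(1/\delta_n)$ tends to infinity. Delete each prime of degree $n$ with probability $\delta_n$, independently. Then almost surely, for every sufficiently large multiple $n$ of $8$, there is an interval in $\M_n$ of size
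\[ \gg n^2\,\frac{U_n}{\log U_n} \]
containing none of the remaining primes.
\end{thm}

For constant $\delta_n$ these gaps have size $\gg n^2\log n/\log\log n$. By contrast, the same deletion applied to Cram\'er's random set leaves all gaps of size $O(n^2)$.

The method also gives large gaps between twin primes, with no randomness involved. The Hardy--Littlewood conjecture predicts a mean gap of order $n^2$ for prime pairs with a fixed admissible difference.

\begin{thm}\label{twin}
Fix a nonzero $e\in\F_q[t]$. For every sufficiently large multiple $n$ of $8$ there is an interval in $\M_n$ of size
\[ \gg_e n^2\,\frac{\log n}{\log\log n} \]
containing no $F$ for which $F$ and $F+e$ are both prime.
\end{thm}

As far as we know, gaps between twin primes in the integers have not been shown to exceed every fixed multiple of $\log^2X$.

These results fall short of the main questions in two ways. They do not improve the bounds for $G(X)$ or for Jacobsthal's function in the integers. Nor do they disprove Cram\'er's bound for the full set of primes in $\F_q[t]$, although they give strong reason to think it false. We return to this in Section \ref{comments}.

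Let us describe the proof. As in the work of Erd\H{o}s, Rankin and Maier, we consider the polynomials $f+a$, where $f$ is divisible by every prime of norm up to about $n$ and $a$ runs over $\M_h$. Then $f+a$ has the same small prime factors as $a$. When $q^h$ is a little larger than $n^2$, almost all of the $a$ that survive this sieve are themselves prime. This is the source of Granville's factor $e^\gamma/2$.

We dispose of most of these survivors by parity. If $f=g^8$ and the derivative $a'$ divides $g$, then for suitable $h$ we have
\[ \mu(f+a)=-\mu(a), \]
so that $a$ and $f+a$ cannot both be prime. In characteristic two $a'$ is a square $c^2$, and $c$ has norm only about $n\sqrt T$. All but a proportion $O(\log T/\log n)$ of such $c$ are composed of the small primes that already divide $f$. The parity condition therefore costs almost nothing beyond the original sieve. We finish by averaging over $f$ with an upper bound sieve.

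The link between $\mu$ and discriminants in characteristic two is Swan's \cite{Sw}. The resulting periodicity of $\mu$ along inseparable families was studied by Conrad, Conrad and Gross \cite{CCG}; see also Carmon \cite{Car}. The idea of splitting an interval into classes with a fixed derivative, on each of which $\mu$ is a local object, is taken from the work of Sawin and Shusterman \cite{SS} in odd characteristic.

\subsection{Notational conventions}

Implied constants may depend on $q$, and any other dependence is shown by a subscript. They never depend on $n$ or $T$. The letter $P$ denotes a prime, and $|P|=q^{\deg P}$ is its norm. We use the following standard forms of the prime polynomial theorem:
\begin{equation}\label{ppt}
\sum_{\deg P^i=j}\deg P=q^j,\qquad
\frac1j-O(q^{-j/2})\le\sum_{\deg P=j}\frac1{|P|}\le\frac1j .
\end{equation}
The first sum is over prime powers. In particular there are $O(q^j/j)$ prime powers of degree $j$.

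\section{On the M\"obius function in characteristic two}

Let $R$ be the ring of integers of the unramified extension of $\mathbb{Q}_2$ with residue field $\F_q$.

\begin{thmA}[Stickelberger, Swan {\cite[Theorem 1]{Sw}}]
Let $\Phi\in R[t]$ be monic, and suppose that its reduction modulo $2$ is a product of $r$ distinct primes. Then $r\equiv\deg\Phi\pmod2$ if and only if $\disc\Phi$ is a square in $R$.
\end{thmA}

\begin{lem}\label{flip}
Let $h>1$ with $h\equiv1\pmod8$, and let $a\in\M_h$. Let $g$ be a monic polynomial divisible by $a'$, with $8\deg g>h$. Then
\[ \mu(g^8+a)=-\mu(a). \]
\end{lem}

\begin{proof}
Put $F=g^8+a$ and $n=\deg F=8\deg g$. We have $F'=a'$ and $F\equiv a\pmod{a'}$, so $\gcd(F,F')=\gcd(a,a')$. Hence $F$ is squarefree exactly when $a$ is, and we may assume that both are.

For $V,W\in R[t]$ with $V$ monic, let $N_V(W)$ be the determinant of multiplication by $W$ on the free $R$-module $R[t]/(V)$. Its class modulo $8$ depends only on the class of $W$ modulo the ideal $(8,V)$. If $V$ has degree $v$, then
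\[ \disc V=(-1)^{v(v-1)/2}N_V(V'). \]
If $W$ is monic of even degree, then $N_V(W)=N_W(V)$.

Choose monic lifts $A,\Gamma\in R[t]$ of $a,g$, and put
\[ \Phi=\Gamma^8+A,\qquad B=A'/h. \]
Then $B$ is a monic lift of $a'$, of even degree $h-1$. Since $a'\mid g$, we have $\Gamma\in(2,B)$, and so $\Gamma^8\in(8,B)$. Using $h\equiv1\pmod8$, we obtain
\[ \Phi\equiv A\pmod{(8,B)},\qquad \Phi'\equiv A'\equiv B\pmod 8. \]
Both $n(n-1)/2$ and $h(h-1)/2$ are even. Therefore, modulo $8$,
\[ \disc\Phi\equiv N_\Phi(B)=N_B(\Phi)\equiv N_B(A)=N_A(B)\equiv\disc A. \]
The two discriminants are units, so their ratio lies in $1+8R$ and is a square by Hensel's lemma. Theorem A now gives $(-1)^n\mu(F)=(-1)^h\mu(a)$. Since $n$ is even and $h$ is odd, the lemma follows.
\end{proof}

\section{Main construction}

Let $n$ and $T$ be as in Theorem \ref{main}. Let $m$ be the largest integer with $q^m\le n/64$. Let $h$ be the least integer with $h\equiv1\pmod8$ and $q^h\ge Tn^2$, and put
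\[ H=q^h,\qquad k=\frac{h-1}2,\qquad \ell=h-2m. \]
Then $Tn^2\le H<q^8Tn^2$ and $1<q^\ell\ll T$. Since $2\le T\le n^{1/2}$ and $n$ is large, we have
\begin{equation}\label{params}
m\asymp\log n,\qquad 1\le\ell\ll\log T,\qquad m\le k,\qquad h\le3m .
\end{equation}

Let $L$ be the least common multiple of the monic polynomials of degree at most $m$. By \eqref{ppt},
\[ q^m\le\deg L=q+q^2+\dots+q^m\le 2q^m\le n/32 . \]
Put $d=n/8-2\deg L$, so that $n/16\le d<n$. For $w\in\M_d$ define
\[ f_w=(L^2w)^8,\qquad I_w=\{f_w+a:a\in\M_h\}. \]
Each $I_w$ is an interval of size $H$ in $\M_n$. These intervals are disjoint, because for $w_1\ne w_2$ the polynomial $f_{w_1}-f_{w_2}=L^{16}(w_1-w_2)^8$ has degree at least $16q^m>h$.

Call a polynomial \emph{rough} if it has no prime factor of degree at most $m$. Since $\F_q$ is perfect, each $a\in\M_h$ has a unique representation
\begin{equation}\label{bc}
a=b^2+tc^2,\qquad \deg b\le k,\quad c\in\M_k ,
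\end{equation}
and then $a'=c^2$. Define
\begin{align*}
\cS_1&=\{a\in\M_h: a\text{ is rough and is a product of two primes}\},\\
\cS_2&=\{a\in\M_h: a\text{ is rough and }c\nmid L\},
\end{align*}
and let $\cS=\cS_1\cup\cS_2$. This set does not depend on $w$, and it contains every position at which a prime can occur.

\begin{lem}\label{cand}
If $w\in\M_d$, $a\in\M_h$ and $f_w+a$ is prime, then $a\in\cS$.
\end{lem}

\begin{proof}
Every prime of degree at most $m$ divides $f_w$, so $a$ is rough. If $c\nmid L$, then $a\in\cS_2$. Otherwise $a'=c^2$ divides $L^2w$, and Lemma \ref{flip} gives $\mu(a)=-\mu(f_w+a)=1$. Thus $a$ has a positive even number of prime factors. It has fewer than three, since it is rough and $h\le3m$. Hence $a\in\cS_1$.
\end{proof}

We need two counting lemmas, both proved in the next section. In each of them $e$ is a fixed nonzero polynomial, and in the second assertion $n$ is large in terms of $e$.

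\begin{lem}\label{few}
We have
\[ \#\cS\ll\frac{\ell H}{m^2},\qquad
\#\{a\in\cS:a+e\text{ is rough}\}\ll_e\frac{\ell H}{m^3}. \]
\end{lem}

\begin{lem}\label{columns}
Uniformly for $a\in\M_h$,
\begin{align*}
\#\{w\in\M_d:f_w+a\text{ is prime}\}&\ll q^d\,\frac mn,\\
\#\{w\in\M_d:f_w+a\text{ and }f_w+a+e\text{ are prime}\}&\ll q^d\,\frac{m^2}{n^2}.
\end{align*}
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{cand}, \ref{few} and \ref{columns}, together with \eqref{params}, the average over $w\in\M_d$ of the number of primes in $I_w$ is
\[ \ll\frac{\ell H}{m^2}\cdot\frac mn\ll\frac{\log T}{\log n}\cdot\frac Hn . \]
By Markov's inequality, at least half of the $q^d\ge q^{n/16}$ intervals $I_w$ contain at most twice the average.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twin}]
Suppose that $F=f_w+a$ and $F+e$ are both prime. Then $a\in\cS$ by Lemma \ref{cand}, and $a+e$ is rough. By the second assertions of Lemmas \ref{few} and \ref{columns}, the average number of such $F$ in $I_w$ is
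\[ \ll_e\frac{\ell H}{m^3}\cdot\frac{m^2}{n^2}\ll\frac{T\log T}{\log n}. \]
Take $T=\eta\log n/\log\log n$, where $\eta>0$ is small in terms of $q$ and $e$. The average is then less than $1$, so some $I_w$ contains no such $F$.
\end{proof}

\section{Sieve estimates}

Both counting lemmas follow from Selberg's sieve, which has no error term in this setting.

\begin{lem}\label{sieve}
Let $\kappa\in\{1,2\}$, let $0\le u<v\le s$ be integers, and let $I$ be an interval of size $q^s$. For each prime $P$ with $u<\deg P\le v$, remove from $I$ the elements of $\kappa$ distinct residue classes modulo $P$. Then the number of elements that remain is
\[ \ll q^s\Big(\frac{u+1}{v}\Big)^{\kappa}. \]
\end{lem}

\begin{proof}
We may assume that $v\ge16(u+1)$, as the bound is otherwise trivial. We use only the primes with $u+1<\deg P\le v/8$. These satisfy $|P|\ge4>\kappa$. Let $\Pi$ be their product.

The interval $I$ is exactly equidistributed modulo every polynomial of degree at most $s$. Selberg's upper bound, with weights supported in degree at most $s/2$, therefore shows that at most $q^s/J$ elements remain, where
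\[ J=\sum_{\substack{D\mid\Pi,\ D\text{ monic}\\ \deg D\le s/2}}\ \prod_{P\mid D}\frac{\kappa}{|P|-\kappa}. \]
Form a random divisor $\mathbf D$ of $\Pi$ by including each $P\mid\Pi$ independently with probability $\kappa/|P|$. Then
\[ J=\mathbb{P}(\deg\mathbf D\le s/2)\prod_{P\mid\Pi}\Big(1-\frac\kappa{|P|}\Big)^{-1}. \]
By \eqref{ppt}, $\mathbb{E}\deg\mathbf D\le\kappa v/8\le s/4$, so the probability is at least $\frac12$. By \eqref{ppt} again, the product is at least
\[ \exp\Big(\kappa\sum_{P\mid\Pi}\frac1{|P|}\Big)\gg\Big(\frac v{u+1}\Big)^\kappa. \qedhere \]
\end{proof}

\subsection{Proof of Lemma \ref{few}}

An element of $\cS_1$ has the form $P_1P_2$, where $j=\deg P_1$ satisfies $m<j<h-m$. There are fewer than $\ell$ such $j$, so
\[ \#\cS_1\le\sum_{m<j<h-m}\frac{q^j}{j}\cdot\frac{q^{h-j}}{h-j}\le\frac{\ell H}{m^2}. \]
Suppose in addition that $P_1P_2+e$ is rough, and fix $P_1$. For each $P$ with $\deg e<\deg P\le m$, the polynomial $P_2\in\M_{h-j}$ avoids the two distinct classes $0$ and $-e/P_1$ modulo $P$. Since $h-j>m$, Lemma \ref{sieve} leaves $O_e(q^{h-j}/m^2)$ choices of $P_2$. Summing over $P_1$ gives $O_e(\ell H/m^3)$.

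We turn to $\cS_2$, using the coordinates \eqref{bc}. If $c\in\M_k$ does not divide $L$, then $c$ is divisible by a prime power of some degree $j$ with $m<j\le k$. The number of such $c$ is
\[ \ll\sum_{m<j\le k}\frac{q^j}{j}\,q^{k-j}\le\frac{\ell q^k}{m}. \]
Fix one of them. Squaring is a bijection of each residue field $\F_q[t]/(P)$, so $P\mid b^2+tc^2$ for exactly one class of $b$ modulo $P$. The polynomials $b$ form an interval of size $q^{k+1}$, and $m\le k$. By Lemma \ref{sieve} there are $O(q^{k+1}/m)$ choices of $b$ for which $a$ is rough.

If $\deg P>\deg e$, the condition $P\mid b^2+tc^2+e$ defines a second, different class of $b$. So there are $O_e(q^{k+1}/m^2)$ choices of $b$ for which both $a$ and $a+e$ are rough. Since $q^{2k+1}=H$, summing over $c$ completes the proof. \qed

\subsection{Proof of Lemma \ref{columns}}

Let $m<\deg P\le d$. Then $P\nmid L$, so $w\mapsto L^{16}w^8$ is a bijection of $\F_q[t]/(P)$. Hence $P\mid f_w+a$ for exactly one class of $w$ modulo $P$. If $f_w+a$ is prime, then $w$ avoids this class, because $d<n$. Once $m\ge\deg e$, the primality of $f_w+a+e$ excludes a second, different class. Apply Lemma \ref{sieve} to the interval $\M_d$ with $u=m$ and $v=s=d$, and recall that $d\ge n/16$. \qed

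\section{Proof of Theorem \ref{random}}

Let $0<\eta<1$ be a small constant, and apply Theorem \ref{main} with $T=\eta U_n/\log U_n$. This is allowed for large $n$, since $U_n\to\infty$ and $U_n\le\log n/\log2$. We have $T\log T\le\eta U_n$. Each of the resulting intervals therefore contains at most
\[ \lambda:=\frac{C\eta\,n}{\log(1/\delta_n)} \]
primes, where $C$ depends only on $q$.

All the primes in a given one of these intervals are deleted with probability at least $\delta_n^{\lambda}=\exp(-C\eta n)$. Choose $\eta$ so that this is at least $q^{-n/32}$. The intervals are disjoint, so these events are independent. The probability that none of them occurs is at most
\[ \big(1-q^{-n/32}\big)^{q^{n/16}/2}\le\exp\big(-\tfrac12q^{n/32}\big). \]
This is summable in $n$, and the Borel--Cantelli lemma completes the proof. \qed

\section{Further comments and speculations}\label{comments}

The remarks in this section are heuristic.

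Take $T$ to be a small multiple of $\log n/\log\log n$. The mean number of primes in $I_w$ is then at most a small multiple of $n$, while there are at least $q^{n/16}$ choices of $w$. If the lower tail of this count is even roughly Poisson, some $I_w$ contains no prime. We therefore conjecture that for every even $q$ there are prime-free intervals in $\M_n$ of size $\gg n^2\log n/\log\log n$ when $8\mid n$, so that Cram\'er's conjecture is false there even in order of magnitude.

A proof would have to eliminate at least $n^{1-o(1)}$ expected primes from an interval. The sieve weights of \cite{OAI} eliminate a number of expected primes corresponding to $\log n$, so a different idea seems to be needed.

The argument depends on the characteristic through the number of possible derivatives. In characteristic $p$, an interval of size $H$ has about $H^{1-1/p}$ distinct derivatives. Only for $p=2$ is this as small as $H^{1/2}$, which allows the parity condition to be imposed on most of an interval at Cram\'er's scale. We know of no substitute for Lemma \ref{flip} in the integers, and our results are not evidence against the conjecture $G(X)\ll\log^2X$.

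\end{document}
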